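\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\s}{\mathscr{S}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\set}{\mathscr{S}\mathrm{et}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\El}{\mathrm{El}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
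\newtheorem{example}[theorem]{Example}

\title{Homotopy Filter Quotients and Classical $(\infty,1)$-Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Rasekh's filter quotient of an elementary $(\infty,1)$-topos to homotopy filters. We deduce that every non-trivial Grothendieck $(\infty,1)$-topos has the same truncated objects as an elementary $(\infty,1)$-topos without countable coproducts, which answers a question of Rasekh.

We then prove a converse. The elementary $(\infty,1)$-toposes that satisfy choice and Whitehead's principle, and whose underlying topos is a given Grothendieck topos or filter product of sets, are classified by simply connected homotopy filters. In the first case, such an $(\infty,1)$-topos is Grothendieck exactly when it is locally small and has small coproducts. Both statements fail if the axioms are omitted.
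\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Sets and Spaces}
Homotopy theory is usually built on top of set theory: one fixes a category of sets and obtains spaces from simplicial sets. Elementary $(\infty,1)$-toposes \cite{Ras18} reverse this order. Such a topos $\E$ describes spaces directly, and its sets are recovered as the \emph{underlying topos} $\tau_0\E$ of $0$-truncated objects. We would like to know how much of $\E$ is determined by $\tau_0\E$.

\subsection{Filter Quotients}
A basic source of examples is the filter quotient theorem of Rasekh \cite{Ras21a}. For a filter $\Psi$ of subobjects of the final object, it gives an elementary $(\infty,1)$-topos $\E_\Psi$, a structure preserving functor $\E\to\E_\Psi$, and an equivalence $\tau_0(\E_\Psi)\simeq(\tau_0\E)_\Psi$. Thus $\E_\Psi$ fails to be Grothendieck whenever its underlying topos does. Rasekh later proved closure under filtered colimits \cite{Ras18} and used filter quotients to model homotopy type theory \cite{Ras25}. Other examples come from small spaces \cite{LM21} and from realizability \cite{Mar26}.

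We consider three questions, of which the first two are raised in \cite{Ras21a}.
\begin{enumerate}
\item Is there a ``homotopy filter quotient'' that sees more than the subobjects of the final object?
\item Can $\E$ fail to be Grothendieck although $\tau_0\E$ is Grothendieck?
\item Which $\E$ have a given underlying topos? For instance, what singles out the filter product of spaces $\prod_\Psi\s$ among those with underlying topos $\prod_\Psi\set$?
\end{enumerate}
Ordinary filters on Grothendieck $(\infty,1)$-toposes cannot settle the second question. By a theorem of Adelman and Johnstone \cite{AJ82}, a filter quotient of a Grothendieck topos is Grothendieck only if the filter is principal.

\subsection{Main Results}
A \emph{homotopy filter} on $\E$ is a left exact functor $\Phi$ from $\E$ to possibly large spaces. It is \emph{$n$-connected} if it agrees with $\Map(1,-)$ on $n$-truncated objects. We define a quotient $\E_\Phi$ and first extend the filter quotient theorem.

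\begin{theorem*}[Theorem \ref{thm:quotient}]
The quotient $\E_\Phi$ is an elementary $(\infty,1)$-topos and $\E\to\E_\Phi$ is logical. If $\Phi$ is $(n+1)$-connected, this functor is an equivalence on $n$-truncated objects. Every logical functor is a homotopy filter quotient followed by a fully faithful logical functor.
\end{theorem*}

This answers the second question, even if all truncated objects are prescribed.

\begin{theorem*}[Theorem \ref{thm:example}]
Every non-trivial Grothendieck $(\infty,1)$-topos $\sH$ has a homotopy filter $\Phi$ such that $\tau_n\sH\simeq\tau_n(\sH_\Phi)$ for all $n$, while $\sH_\Phi$ does not have countable coproducts.
\end{theorem*}

Most of the paper is devoted to a converse. We call $\E$ \emph{classical} if it satisfies the internal axiom of choice and Whitehead's principle (Definition \ref{def:classical}). We do not assume that $\E$ has any infinite limits or colimits, or that its natural numbers are standard.

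\begin{theorem*}
Let $\B$ be a Grothendieck topos with the internal axiom of choice, and let $\G$ be its $(\infty,1)$-topos of hypercomplete sheaves.
\begin{enumerate}
\item (Theorem \ref{thm:recognition}) $\E$ is a homotopy filter quotient of $\G$ if and only if it is classical and there is a logical functor $f\colon\B\to\tau_0\E$ such that every object of $\tau_0\E$ locally embeds in a value of $f$.
\item (Theorem \ref{thm:classification}) For every filter $\Psi$, the assignment $\Phi\mapsto(\G_\Psi)_\Phi$ is a bijection between $1$-connected homotopy filters on $\G_\Psi$ and classical $\E$ with an equivalence $\B_\Psi\simeq\tau_0\E$, both up to equivalence.
\item (Theorem \ref{thm:presentable}) A classical $\E$ with $\tau_0\E\simeq\B$ is Grothendieck if and only if it is locally small and has small coproducts. It is then a slice of $\G$.
\end{enumerate}
\end{theorem*}

The underlying topos of a classical $\E$ satisfies internal choice. So the theorem covers all classical $\E$ with Grothendieck underlying topos. For example, those with underlying topos $\set$ correspond to simply connected, possibly large, pro-spaces. The case $\B=\set^I$ gives a characterization of filter products (Corollary \ref{cor:product}).

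Some axioms are necessary here. Proposition \ref{prop:sharp} gives a locally small, complete and cocomplete $\E$ with the same truncated objects as $\s$ that is not a homotopy filter quotient of any Grothendieck $(\infty,1)$-topos.

\subsection{Relation to Other Work}
Filtered colimits of slices go back at least to Freyd \cite{Fre72}, and the fact that $\E_\Phi$ is an elementary $(\infty,1)$-topos follows from the closure argument of \cite{Ras18}. Our factorization of logical functors is analogous to the one in \cite{AJ82} and to the pro-\'etale factorization of geometric morphisms \cite{CO25}. Choice axioms for Grothendieck $(\infty,1)$-toposes are studied in \cite{AB24}.

The main difficulty in the converse is to construct a functor $\G\to\E$ without infinite colimits. We do so by writing every space functorially as a single pushout of $1$-types. The idea of modeling spaces by groups is due to Kan and Thurston \cite{KT76}, and our acyclic groups follow Baumslag, Dyer and Heller \cite{BDH80} and Maunder \cite{Mau81}. Acyclicity is expressed through suspensions as in \cite{BJR24}.

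\subsection{Outline}
Section \ref{sec:review} collects the facts we use. Section \ref{sec:quotient} constructs the quotient and answers the second question. Section \ref{sec:lifting} extends exact functors from sets to spaces. Section \ref{sec:classification} proves the classification, and Section \ref{sec:future} lists what remains open.

\subsection{Background and Notation}
We use the language of \cite{Lur09}. Our $(\infty,1)$-categories may be large and need not be locally small. We write $\s$ for small spaces and $\tau_n\E$ for the $n$-truncated objects of $\E$.

A $0$-truncated object is called a \emph{set}, and a $0$-truncated map is called \emph{faithful}. Objects of $\set$ are \emph{ordinary sets}. A \emph{cover} is a map that factors through no proper subobject of its codomain. We write $\Sigma X=1\sqcup_X1$, formed in the slice under consideration.

\section{Review of Concepts}\label{sec:review}

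\subsection{Elementary \texorpdfstring{$(\infty,1)$}{(oo,1)}-Toposes}
We use the definition of \cite{Ras21a}, which imposes no closure conditions on universes.

\begin{definition}
A map $\U_*\to\U$ is a \emph{universe} if pullback defines a monomorphism $\Map(B,\U)\to(\E_{/B})^{core}$ for every $B$. An \emph{elementary $(\infty,1)$-topos} is a locally Cartesian closed $(\infty,1)$-category with finite limits, finite colimits and a subobject classifier $\Omega$, in which every map is a pullback of a universe.

A functor preserving finite limits and finite colimits is \emph{exact} if it also preserves covers, and \emph{logical} if it also preserves dependent products and $\Omega$. We use the same words for functors between $1$-toposes.
\end{definition}

From now on $\E$ is an elementary $(\infty,1)$-topos. We need the following standard facts.
\begin{enumerate}
\item[(E1)] Slices of $\E$ are elementary $(\infty,1)$-toposes, and pullback functors are logical. Finite colimits are universal and satisfy descent. The category $\tau_0\E$ is an elementary topos, whose inclusion preserves finite limits, finite coproducts, dependent products and $\Omega$ \cite{Ras18}.
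\item[(E2)] Equivalences between two objects over $B$ are represented by an object over $B$. A map $\varphi$ over $B$ has a \emph{locus}: a subobject of $B$ through which $b\colon B'\to B$ factors if and only if $b^*\varphi$ is an equivalence. Both are built from finite limits and dependent products, and so is the condition of being a universe \cite{GK17,Ras21b}.
\item[(E3)] As in a $1$-topos, $\Omega$ and dependent products provide images that are stable under pullback. Equivalences and covers can therefore be detected after pulling back along a cover. The image of the diagonal of $X$ defines a map $X\to\Omega^X$, whose image $\pi_0X$ is a set. The map $X\to\pi_0X$ and its diagonal are covers, so each of its sections is a cover.
\item[(E4)] There is a natural number object $\N$, which is also that of $\tau_0\E$. It satisfies induction for subobjects and admits recursion into all objects of $\E$ \cite{Ras21b}.
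\item[(E5)] A map $X\to B$ that becomes a pullback of a given universe over a cover of $B$ is itself such a pullback. Indeed, the object of its classifying data is a subobject of $B$.
\end{enumerate}
In particular, logical functors are exact and preserve universes.

We sometimes argue with generalized elements. We say that certain data \emph{merely} exist if the object representing them covers the base. To prove that a map is an equivalence or a cover, or that something merely exists, we may assume such data to be given.

\begin{lemma}\label{lem:groupoid}
Let $H$ be a groupoid in $\tau_0\E$.
\begin{enumerate}
\item There are a $1$-truncated object $\bB H$ representing $H$-torsors and a cover $H_0\to\bB H$ with \v{C}ech nerve $H$, functorially in $H$.
\item If $H_0\to X$ is a cover of a $1$-truncated object with \v{C}ech nerve $H$, then naturally $X\simeq\bB H$.
\item $\bB$ inverts fully faithful, essentially surjective functors and takes iso-comma squares to pullbacks.
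\end{enumerate}
\end{lemma}

\begin{proof}
A torsor over $B$ is a faithful cover $P\to B$ with an action of $H$ over $B$ such that $P\times_{H_0}H_1\to P\times_BP$ is invertible. Torsors form a groupoid, defined in terms of the topos $\tau_0(\E_{/B})$ and functorial in $B$ and $H$. Over the cover $P$, the map $P\to B$ becomes a pullback of $H_1\to H_0$. So by (E5) one universe $\U$ classifies all these maps. Over the subobject of $\U$ where $\U_*\to\U$ is a faithful cover, the torsor structures are represented by an object built from finite limits and dependent products. This is $\bB H$. The torsor $H_1\to H_0$ gives a map $H_0\to\bB H$, whose pullback along the classifying map of $P$ is $P$. This proves (1).

In (2), the torsor $H_0\to X$ gives a cover $X\to\bB H$ under $H_0$. It is a monomorphism because it identifies the \v{C}ech nerves. The same argument gives the first claim of (3). For the second, apply (2) to the cover $H_0\times_{\bB K}H'_0\to\bB H\times_{\bB K}\bB H'$, whose \v{C}ech nerve is the iso-comma groupoid.
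\end{proof}

\subsection{Classical \texorpdfstring{$(\infty,1)$}{(oo,1)}-Toposes}\label{subsec:classical}
A \emph{family of spheres} is an object $\bS\to\N$ with $0^*\bS\simeq\emptyset$ and $s^*\bS\simeq\Sigma\bS$, where $s$ is the successor. Its fiber $\bS_n$ is the $(n-1)$-sphere. Any two such families are equivalent, by recursion into the object of equivalences. For $X$ over $B$, the constant maps define
\[\delta_X\colon\N\times X\to X^{\bS}\]
over $\N\times B$. This is the family of all iterated diagonals of $X\to B$.

\begin{definition}\label{def:classical}
We call $\E$ \emph{classical} if it satisfies the following two axioms (compare \cite{Uni13}).
\begin{enumerate}
\item[(AC)] For every faithful map $q$, the dependent product $q_*$ preserves covers.
\item[(W)] There is a family of spheres, and an object $X$ of a slice is final whenever $\delta_X$ is a cover.
\end{enumerate}
\end{definition}

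For the underlying toposes we classify, the family of spheres exists automatically by Theorem \ref{thm:lifting}. For Grothendieck $(\infty,1)$-toposes, (W) is hypercompleteness.

For the rest of the paper, $\B$ is a Grothendieck topos satisfying the internal axiom of choice, meaning that exponentiation by any object preserves epimorphisms. We write $\G$ for the hypercomplete sheaves of spaces on a site for $\B$, so that $\tau_0\G=\B$.
\begin{enumerate}
\item[(G1)] $\B$ is a Boolean \'etendue \cite[Section 1.9]{FS90}. Thus there is a cover $Z\to1$ in $\B$ such that $\B_{/Z}$ is generated by the subobjects of $Z$ and all its epimorphisms split. We call a set \emph{projective} if it admits a map to $Z$. Every object of $\G$ is covered by a projective set, and hence every cover of a projective set has a section.
\item[(G2)] The functor $K\mapsto|K|=\colim_{\Delta^{op}}K$ exhibits $\G$ as the localization of a model category of simplicial objects in $\B$, whose cofibrations are the monomorphisms. A local Kan fibration that is a weak equivalence has epimorphic matching maps \cite{Jar15}. Similarly, $\tau_1\G$ is the localization of the groupoids in $\B$ at the fully faithful, essentially surjective functors \cite{JT91}.
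\item[(G3)] As $\B$ is Boolean, simplicial objects have sets of non-degenerate simplices. So every $X\in\G$ is the colimit of a chain with $X_0=\emptyset$ and $X_{n+1}=X_n\sqcup_{A_n\times S^{n-1}}A_n$, where the $A_n$ are sets.
\end{enumerate}
The topos $\G$ is classical. For (AC), observe that a map from a projective set to $q_*Y$ is adjoint to a map from a projective set to $Y$, which lifts along any cover.

\section{The Homotopy Filter Quotient}\label{sec:quotient}

\subsection{The Construction}
A filter on a meet semilattice is a left exact functor to the truth values. We replace truth values by spaces.

\begin{definition}
A \emph{homotopy filter} on $\E$ is a left exact functor $\Phi$ to large spaces. Its category $\El(\Phi)$ of pairs $(X,x\in\Phi(X))$ has finite limits, so it is cofiltered. The \emph{homotopy filter quotient} is the colimit along pullback functors
\[\E_\Phi=\colim_{(X,x)\in\El(\Phi)^{op}}\E_{/X},\]
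and $P_\Phi\colon\E\to\E_\Phi$ is the insertion of $\E_{/1}$. We call $\Phi$ \emph{principal} if it is corepresentable, and \emph{$n$-connected} if $\Map(1,X)\to\Phi(X)$ is an equivalence for all $n$-truncated $X$.
\end{definition}

\begin{example}
If $\Phi=\colim_i\Map(X_i,-)$ for a cofiltered diagram $(X_i)$, then this diagram is coinitial in $\El(\Phi)$, so $\E_\Phi\simeq\colim_i\E_{/X_i}$. Principal homotopy filters thus give slices. A filter $\Psi$ of subobjects of $1$ gives the homotopy filter $\colim_{U\in\Psi}\Map(U,-)$, whose quotient is the filter quotient $\E_\Psi$ of \cite{Ras21a}.
\end{example}

We recall the closure argument of \cite{Ras18}, since our diagrams can be large.

\begin{lemma}\label{lem:filtered}
A filtered colimit of elementary $(\infty,1)$-toposes along logical functors is an elementary $(\infty,1)$-topos, and the insertions are logical. A map that becomes an equivalence, a cover or $n$-truncated in the colimit does so at some stage. If all stages are classical, so is the colimit.
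\end{lemma}

\begin{proof}
Filtered colimits commute with finite limits and with the formation of mapping spaces, slices and categories of finite diagrams. Hence finite diagrams come from some stage, and equivalences and $n$-truncated maps are recognized at some stage. A finite limit, finite colimit, dependent product or subobject classifier keeps its universal property at all later stages, and so in the colimit. Images are therefore preserved too, which gives the claim on covers. Every map is a pullback of a universe at some stage, and universes are preserved by (E2). Finally, the hypotheses of any instance of (AC) or (W) hold at some stage, where the conclusion follows.
\end{proof}

\begin{theorem}\label{thm:quotient}
Let $\Phi$ be a homotopy filter on $\E$, and let $n\geq0$.
\begin{enumerate}
\item $\E_\Phi$ is an elementary $(\infty,1)$-topos, which is classical if $\E$ is. The functor $P_\Phi$ is logical, and $\Map(P_\Phi X,P_\Phi Y)\simeq\Phi(Y^X)$.
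\item We have $\tau_n(\E_\Phi)\simeq\colim\tau_n(\E_{/X})$. If $\Phi$ is $(n+1)$-connected, then $\tau_n\E\to\tau_n(\E_\Phi)$ is an equivalence.
\item Let $F\colon\E\to\E'$ be logical and $\Phi=\Map(1,F(-))$. Then $F$ factors through a fully faithful logical functor $\E_\Phi\to\E'$. Its essential image consists of the $Y$ for which $Y\to1$ is a pullback of a map in the image of $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider an object $Y\to X$ at the stage $(X,x)$. It is the pullback of $X\times Y\to X\times X$ along the diagonal, so its image in $\E_\Phi$ is the fiber of $P_\Phi Y\to P_\Phi X$ at $x$. Its space of points is
\begin{equation}\label{eq:points}
\colim_{(X',x')\to(X,x)}\Map_{/X}(X',Y)\simeq\Phi(Y)\times_{\Phi(X)}\{x\}.
\end{equation}
Together with Lemma \ref{lem:filtered}, this gives (1) and the first claim of (2).

Let $\Phi$ be $(n+1)$-connected. Then $P_\Phi$ is fully faithful on $\tau_n\E$ by (1). An $n$-truncated object of $\E_\Phi$ comes from an $n$-truncated map in $\E$. Choose a universe for that map and restrict it to the subobject $\U$ over which it is $n$-truncated. The object $\U$ is $(n+1)$-truncated, since $\Map(B,\U)$ embeds in the core of $\tau_n(\E_{/B})$. Our object is the fiber of $P_\Phi\U_*$ at a point of $\Phi(\U)\simeq\Map(1,\U)$, so it comes from $\tau_n\E$.

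For (3), the logical functors $x^*F\colon\E_{/X}\to\E'_{/FX}\to\E'$ form a cocone and induce a logical functor on $\E_\Phi$. By \eqref{eq:points} it preserves spaces of points. As it preserves exponentials, it is fully faithful. The essential image is read off from the cocone.
\end{proof}

\subsection{Quotients that are not Grothendieck \texorpdfstring{$(\infty,1)$}{(oo,1)}-Toposes}
We regard spaces as constant objects in any Grothendieck $(\infty,1)$-topos.

\begin{proposition}\label{prop:coproducts}
Let $\Phi$ be a $1$-connected homotopy filter on a Grothendieck $(\infty,1)$-topos $\sH$.
\begin{enumerate}
\item If $\sH_\Phi$ has coproducts indexed by an ordinary set $J$, then $P_\Phi$ preserves them and $\Phi$ preserves $J$-indexed products.
\item $\sH_\Phi$ is Grothendieck if and only if $\Phi$ is principal.
\end{enumerate}
\end{proposition}

\begin{proof}
All colimits that exist in $\sH_\Phi$ are universal. So the locus of $\coprod_J1\to P_\Phi J$ is a subobject of $P_\Phi J$ containing each $j\in J$. Since $\tau_0\sH\simeq\tau_0(\sH_\Phi)$, it is all of $P_\Phi J$. For $Y=\coprod_jY_j$, universality now gives $P_\Phi Y\simeq\coprod_jP_\Phi Y_j$. As $P_\Phi$ preserves the dependent product along $J\to1$, the space $\Phi(\prod_jY_j)$ is the space of sections of $P_\Phi Y\to P_\Phi J$, which is $\prod_j\Phi(Y_j)$.

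If $\sH_\Phi$ is Grothendieck, then by (1) the functor $P_\Phi$ preserves small colimits. Hence $\Phi=\Map(1,P_\Phi(-))$ is an accessible functor to $\s$. It preserves small limits by (1), so it is corepresentable \cite[Proposition 5.5.2.7]{Lur09}. Conversely, slices of $\sH$ are Grothendieck.
\end{proof}

\begin{theorem}\label{thm:example}
Let $\sH$ be a non-trivial Grothendieck $(\infty,1)$-topos. Put $W_m=\bigvee_{k\geq m}S^k$ for $m\geq1$, and $\Phi=\colim_m\Map(W_m,-)$. Then $\sH_\Phi$ is a locally small elementary $(\infty,1)$-topos without countable coproducts, and $\tau_n\sH\simeq\tau_n(\sH_\Phi)$ for all $n$.
\end{theorem}

\begin{proof}
The space $W_m$ is $(m-1)$-connected, so $\Phi$ is $n$-connected for all $n$ and Theorem \ref{thm:quotient} applies. The quotient is a sequential colimit of locally small categories, so it is locally small.

Let $q_k\colon W_1\to S^k$ collapse the other summands. It is constant on $W_{k+1}$, so it is null in $\Phi(S^k)$. If $\Phi$ preserved countable products, then $(q_k)_k\colon W_1\to\prod_kS^k$ would be null on some $W_m$. The identity of $S^m$ would then be null in $\sH$. This is impossible, as its $m$-th homotopy sheaf is the non-zero constant sheaf $\mathbb Z$. Now apply Proposition \ref{prop:coproducts}.
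\end{proof}

In particular, every non-trivial Grothendieck topos underlies an elementary $(\infty,1)$-topos that is not Grothendieck.

\section{Lifting Exact Functors}\label{sec:lifting}

Fix an exact functor $f\colon\B\to\tau_0\E$, where $\E$ need not be classical. We extend $f$ first to $\tau_1\G$ and then to $\G$.

We identify a family indexed by an ordinary set $J$ with its coproduct, which lies over the constant set $J$. By Freyd's characterization of natural number objects \cite{Fre72}, we have $f\N=\N$. Since $\N$ can be non-standard in $\E$, a family of maps cannot be checked one member at a time. \emph{Induction} on such a family will mean showing that its locus contains $0$ and is closed under the successor, or using the following variant.

\begin{lemma}\label{lem:induction}
Let $h\colon J\to\N$ be a map of ordinary sets, $J_0=h^{-1}(0)$ and $J_+=J\setminus J_0$. Let $d_1,\dots,d_k\colon J_+\to J$ satisfy $hd_i<h$. A subobject $U\subseteq fJ$ containing $fJ_0$ and $\bigcap_i(fd_i)^{-1}U$ is all of $fJ$.
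\end{lemma}

\begin{proof}
The functor $f$ preserves the decomposition of $J$, the order of $\N$ and the inequalities. Apply induction in $\tau_0\E$ to the statement that all $j\in fJ$ with $(fh)(j)\leq n$ lie in $U$.
\end{proof}

For a chain $X_0\to X_1\to\cdots$ with colimit $X$ in a cocomplete $(\infty,1)$-category, $X$ is the pushout of
\[\coprod_{n\text{ even}}X_n\longleftarrow\coprod_nX_n\longrightarrow\coprod_{n\text{ odd}}X_n,\]
where each $X_n$ is mapped to $X_n$ or $X_{n+1}$ according to parity. We call this the \emph{telescope square}.

\subsection{Lifting to Groupoids}
A \emph{faithful pushout} is the pushout of a span of faithful maps between $1$-truncated objects. In $\s$ it is $1$-truncated and the maps into it are faithful \cite[Theorem 1B.11]{Hat02}. By sheafification the same holds in $\G$.

\begin{proposition}\label{prop:F1}
The functor $f$ has a unique left exact extension $F_1\colon\tau_1\G\to\E$ that preserves covers. It preserves the initial object and faithful pushouts.
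\end{proposition}

\begin{proof}
By (G2) and Lemma \ref{lem:groupoid}, $H\mapsto\bB(fH)$ defines a left exact extension, and every extension as in the statement is of this form. It preserves covers because $H_0\times Z\to\bB H$ lifts along every cover of $\bB H$. It preserves the initial object because $f$ does.

To compare pushouts we may pull back along a cover by a projective set. So consider a span of sets $X_1\leftarrow X_0\to X_2$ whose pushout in $\G$ is a projective set $I$. View it as a graph in the Boolean topos $\B$, with vertices $V=X_1\sqcup X_2$, edges $X_0$ and components $I$. It has no cycles: collapsing all edges except one edge of a cycle would exhibit a circle, locally, as a retract of the set $I$.

Choose roots by a section of $V\to I$, write $V=I\sqcup V_+$, and let $h\colon V\to\N$ be the distance to the root. The edges correspond bijectively to the $v\in V_+$, with the edge $e_v$ joining $v$ to a vertex $p(v)$ of height $h(v)-1$. All of this is preserved by $f$. So the pushout $D$ in $\E$ arises from $fV$ by attaching paths $e_v$ from $v$ to $p(v)$, and it has a retraction $r$ onto $fI$.

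A homotopy from the identity of $D$ to $r$ consists of paths $\gamma_v$ from $v$ to $r(v)$, together with homotopies $\gamma_v\simeq e_v\cdot\gamma_{p(v)}$ for $v\in fV_+$. Let $W\to\N$ have as fiber $W_n$ the object of families $(\gamma_v)$ on the vertices of height $n$. The constant paths give a point of $W_0$, and the formula gives a map $W\to s^*W$. Recursion yields a section of $W$ together with the required homotopies. Hence $D\simeq fI$.
\end{proof}

\subsection{Acyclic Simplices}
Let $Q$ be the poset of non-empty finite subsets of $\N$. We write $\sigma$ also for the presheaf represented by $\sigma\in Q$, and $\partial\sigma$ for the union of its proper faces. These presheaves are subterminal, so every map from one of them to a presheaf of sets is a monomorphism. We extend a functor $T\colon Q\to\s$ to presheaves by colimits.

\begin{lemma}\label{lem:acyclic}
There is a functor $T\colon Q\to\s$, independent of $f$, with the following properties.
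\begin{enumerate}
\item It takes presheaves of ordinary sets to $1$-types, and monomorphisms to faithful maps.
\item The object $F_1(\coprod_\sigma T(\sigma))$ of $\E_{/fQ}$ has final suspension.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $T$ is defined on a downward closed part of $Q$, takes values in $1$-types, and has faithful maps $T(\partial\tau)\to T(\tau)$. Then (1) holds for presheaves supported on that part. Indeed, for finite presheaves $K\subsetneq L$, write $L=L'\sqcup_{\partial\tau}\tau$ with $K\subseteq L'$. By induction on the size of $L$, the space $T(L)$ is a faithful pushout and $T(K)\to T(L')\to T(L)$ is faithful. The general case follows by filtered colimits.

\emph{The construction.} Let $M$ be the classifying space of Higman's group. This group is non-trivial and acyclic, and it is built from $\mathbb Z$ by HNN extensions and amalgams over finitely generated free groups \cite{Hig51,DV73}. Thus $M$ is built from $\emptyset$ and the point by finitely many faithful pushouts, and $\Sigma M$ is contractible. Fix $1\neq t\in\pi_1M$.

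For a finite simplicial complex $L$ with positive vertices, let $cL$ be its cone with vertex $0$. Set $T(\{0\})=1$. For $0\notin\sigma$ we proceed by recursion on $|\sigma|$. The map $A=T(\partial\sigma)\to C=T(c\,\partial\sigma)$ is already defined and faithful. Put
\[T(\sigma)=C,\qquad T(\{0\}\cup\sigma)=C\sqcup_A(A\times M).\]
The boundary of $\{0\}\cup\sigma$ is sent to $C\sqcup_AC$. We map this to $C\sqcup_A(A\times M)$ by the inclusion on both copies of $C$ and the loop $t$ on $A$. Equivalently, we use the map of spans
\[(C\sqcup C\leftarrow A\sqcup A\to A)\longrightarrow(C\leftarrow A\to A\times M)\]
whose right square is filled by $1$ on one summand and $t$ on the other.

We must show that the map of pushouts is faithful. The left square is a pullback. In the right square, the map to the pullback is the inclusion $A\times\{1,t\}\to A\times\pi_1M$. Take fibers over a point of the target pushout. All six spaces become sets, so we obtain a locally injective map from a graph to a tree. Its source has no cycles, so it is $0$-truncated. This completes the construction and proves (1).

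\emph{Acyclicity.} By Proposition \ref{prop:F1}, $F_1M$ is the colimit of the constant diagram $1$ on the finite space $M$. Hence $\Sigma F_1M\simeq1$. For any object $Y$ of a slice of $\E$ we get
\[\Sigma(Y\times F_1M)\simeq1\sqcup_Y(Y\times\Sigma F_1M)\sqcup_Y1\simeq\Sigma Y.\]
So $\Sigma$ inverts the section $Y\to Y\times F_1M$ and its pushouts.

Let $J$ be the set of finite complexes with positive vertices. For non-empty $L\in J$, obtain $L'$ by deleting a maximal simplex $\sigma$. By construction,
\[T(cL)=T(cL')\sqcup_{T(\partial\sigma)}(T(\partial\sigma)\times M)\]
is a faithful pushout. Apply $F_1$ to the coproduct of these squares. It follows that the family of maps $T(cL')\to T(cL)$ is inverted by $\Sigma F_1$. Since $T(c\emptyset)=1$, Lemma \ref{lem:induction} shows that $F_1(\coprod_LT(cL))$ has final suspension over $fJ$. Every value of $T$ on $Q$ has the form $T(cL)$, so (2) follows by base change.
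\end{proof}

Taking $\E=\s$ shows in particular that each $T(\sigma)$ is connected.

\subsection{Lifting to Spaces}
For $K\colon Q^{op}\to\B$, consider the following objects of $\G$:
\[T(K)=\int^\sigma K(\sigma)\times T(\sigma),\qquad V(K)=\coprod_\sigma K(\sigma)\times T(\sigma),\qquad I(K)=\coprod_\sigma K(\sigma).\]
The first is the sheafification of the sectionwise construction, so all three are $1$-truncated. Define
\[R(K)=F_1T(K)\sqcup_{F_1V(K)}fI(K).\]
By a \emph{finite cone} we mean a presheaf whose elements form a non-empty finite simplicial complex in which all maximal simplices share a vertex.

\begin{lemma}\label{lem:R}
The functor $R$ has the following properties.
\begin{enumerate}
\item If $K$ lies over a set $J$, then $R(K)$ lies over $fJ$, compatibly with base change along maps of sets.
\item It preserves the initial object. It takes pushouts along monomorphisms, and telescope squares of chains of monomorphisms, to pushouts.
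\item For a family $(L_j)_{j\in J}$ of finite cones, $R(\coprod_jL_j)\to fJ$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because colimits are universal and $F_1$ is left exact.

(2) A \emph{cell attachment} is a pushout along $\coprod_\sigma C_\sigma\times\partial\sigma\to\coprod_\sigma C_\sigma\times\sigma$, for sets $C_\sigma$. Cell attachments and the telescope squares in question are pushouts in $\Fun(Q^{op},\G)$. The functors $T,V,I$ take them to faithful pushouts. For $T$ this follows from Lemma \ref{lem:acyclic}(1), applied sectionwise and to each summand, while $V$ and $I$ make every map faithful. By Proposition \ref{prop:F1}, $R$ takes them to pushouts. Clearly $R(\emptyset)=\emptyset$.

Now let $K'\subseteq L'$ be a pushout of $K\subseteq L$. Let $L_n$ be the union of $K$ and the simplices of $L$ with at most $n$ vertices, and define $L'_n$ likewise. As $\B$ is Boolean, the families $L_n\to L_{n+1}$ and $L'_n\to L'_{n+1}$ attach the same cells. By cancellation, $R$ takes the square formed by these two families to a pushout. By pasting and induction, it does so for the families $K\to L_n$ and $K'\to L'_n$. The telescope squares give the claim.

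(3) First let $K=\coprod_{\sigma\in Q}\sigma$ and work over $fQ$. Separating the top simplices gives $I(K)=Q\sqcup I'$ and $V(K)=T(K)\sqcup V'$. By Lemma \ref{lem:acyclic}(2) and base change, $fI'\sqcup_{F_1V'}fI'\simeq fI'$. Therefore
\[R(K)\simeq1\sqcup_{F_1V'}fI'\simeq1\sqcup_{fI'}(fI'\sqcup_{F_1V'}fI')\simeq1.\]
By (1), this settles all families of simplices. In general, enlarge the family to contain all subcones of its members. A cone $L$ that is not a simplex is the union of a maximal simplex $\sigma$ and the union $L'$ of the other maximal simplices. Here $\sigma$, $L'$ and $\sigma\cap L'$ are smaller cones. A pushout of final objects is final, so (2) and Lemma \ref{lem:induction} finish the proof.
\end{proof}

The order of $\N$ defines a functor $Q\to\Delta$. Let $u$ denote restriction of simplicial objects along it; this device goes back to Segal \cite{Seg68}. The presheaf $u\Delta^n$ is the complex of chains in $\N\times[n]$, where $(a,i)<(b,j)$ means $a<b$ and $i\leq j$. It is the increasing union of the finite cones $C_{n,m}$ of chains bounded above by $(m,n)$.

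\begin{lemma}\label{lem:weak}
The functor $Ru$ inverts weak equivalences of simplicial objects in $\B$.
\end{lemma}

\begin{proof}
Parts (1) and (2) of Lemma \ref{lem:R} also hold for $Ru$. By part (3), $R$ takes the telescope span of the chain $m\mapsto\coprod_nC_{n,m}$ to the image under $f$ of the telescope span of the constant chain $\N$. By Proposition \ref{prop:F1}, we get $Ru(\coprod_n\Delta^n)\simeq f\N$. The induction over cones in part (3) now applies to $Ru$ and the horns $\Lambda^n_k$. By base change, $Ru$ inverts all maps
\[\coprod_{n,k}A_{n,k}\times\Lambda^n_k\to\coprod_{n,k}A_{n,k}\times\Delta^n\]
with sets $A_{n,k}$, and hence their pushouts.

If $K_0\to K_1\to\cdots$ is a chain of such pushouts, then the coproduct of the maps $K_n\to K_{n+1}$ is another one. By induction the family $K_0\to K_n$ is inverted. Comparing telescope squares shows that $K_0\to\colim K_n$ is inverted.

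Let $w\colon K\to L$ be a trivial cofibration. As $fZ\to1$ is a cover, we may replace $w$ by $w\times Z$. Attach horn fillers along the sets of all lifting problems, and repeat countably often. This factors $w$ as a composite $K\to K'$ of the kind just treated, followed by a local Kan fibration $K'\to L$. The latter is a weak equivalence, so its matching maps are epimorphisms. Since $L$ arises from $K$ by attaching projective sets of simplices, $K'\to L$ has a section under $K$. So $w$ is a retract of $K\to K'$ and is inverted. All objects are cofibrant, and Ken Brown's lemma finishes the proof.
\end{proof}

\begin{theorem}\label{thm:lifting}
Every exact functor $f\colon\B\to\tau_0\E$ extends to an exact functor $F\colon\G\to\E$, uniquely up to equivalence.
\end{theorem}

\begin{proof}
By (G2) and Lemma \ref{lem:weak}, there is a functor $F$ with $F|K|=Ru(K)$. By Lemma \ref{lem:R} it preserves finite colimits and base change along maps of sets. Since $Ru(\Delta^0)\simeq1$, the natural map $FJ\to fJ$ is an equivalence for sets $J$.

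\emph{Covers.} Each $T(\sigma)$ is connected, so $T(uK_0)\to T(uK)$ and $V(uK)\to I(uK)$ are covers. The second of these shows that $F_1T(uK)\to Ru(K)$ is a cover. Hence $fK_0\to F|K|$ is a cover. Since $K_0\times Z\to|K|$ lifts along every cover of $|K|$, the functor $F$ preserves covers.

\emph{Pullbacks.} Let $p\colon Y\to X$ be a map over a set $J$, and choose a cover $A\to X$ by a projective set. Let $\mathrm{st}(p)\subseteq fJ$ be the locus of
\[F(Y\times_XA)\to FY\times_{FX}fA.\]
Every map from a projective set to $X$ factors through $A$, so its comparison map is also an equivalence over $\mathrm{st}(p)$. Thus $\mathrm{st}(p)$ is independent of $A$ and compatible with base change in $J$. Call $p$ \emph{stable} if $\mathrm{st}(p)=fJ$, a condition that does not depend on $J$. We have three rules.
\begin{enumerate}
\item[(i)] Maps to sets are stable.
\item[(ii)] If $p'\colon Y'\to X'$ is a pullback of $p$, then $F$ preserves this pullback square over $\mathrm{st}(p)\cap\mathrm{st}(p')$. This is checked on a cover of $X'$ by a projective set.
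\item[(iii)] If $X=X_1\sqcup_{X_0}X_2$ and $p_i$ is the restriction of $p$ to $X_i$, then $\bigcap_i\mathrm{st}(p_i)\subseteq\mathrm{st}(p)$. Indeed, $Fp$ is the pushout of the $Fp_i$. Over the intersection, (ii) and descent in $\E$ show that each $Fp_i$ is a pullback of $Fp$. Now take for $A$ the sum of projective covers of $X_1$ and $X_2$.
\end{enumerate}

Let $Y\to A$ be a map to a set. Since $S^n=\Sigma S^{n-1}$, induction with (i) and (iii) shows that the family $Y\times S^{n-1}\to A\times S^{n-1}$ is stable. If $A=\coprod_nA_n$, base change along $A\to A\times\N$ shows that the family $Y|_{A_n}\times S^{n-1}\to A_n\times S^{n-1}$ is stable.

For arbitrary $p$, present $X$ as in (G3). The restriction of $p$ to $A_n\times S^{n-1}$ is pulled back from $A_n$, so these restrictions form a stable family. Induction with (i) and (iii) shows that the family of restrictions to the $X_n$ is stable. By (iii) for the telescope square, $p$ is stable. So $F$ preserves pullbacks by (ii), and $F1=1$.

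\emph{Uniqueness.} The construction $K\mapsto T(K)\sqcup_{V(K)}I(K)$ in $\G$ is the coend of $K$ with its values on representables. These are contractible by Lemma \ref{lem:R}(3) for $\E=\s$, so the construction is $\colim_{Q^{op}}K$. Moreover, $Q^{op}\to\Delta^{op}$ is cofinal because each $u\Delta^n$ is contractible. So for simplicial objects we have a natural equivalence
\[|K|\simeq T(uK)\sqcup_{V(uK)}I(uK).\]
An exact extension of $f$ restricts to $F_1$ and preserves this pushout. Its composite with $|-|$ is therefore $Ru$, which determines it by (G2).
\end{proof}

\section{Classifying Classical \texorpdfstring{$(\infty,1)$}{(oo,1)}-Toposes}\label{sec:classification}

We first show that the functor $F$ of Theorem \ref{thm:lifting} is a homotopy filter quotient under suitable hypotheses, and then draw the consequences. Note that $F$ takes $\bS=\coprod_nS^{n-1}$ to a family of spheres, which we also denote by $\bS$.

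\subsection{Recognizing Homotopy Filter Quotients}

\begin{proposition}\label{prop:logical}
If $\E$ is classical and $f$ is logical, then $F$ is logical.
\end{proposition}

\begin{proof}
The subobject classifier is preserved by $f$. For $q\colon X\to J$ and $Y$ over $X$, we must show that
\[\theta(q,Y)\colon F(q_*Y)\to(Fq)_*FY\]
is an equivalence. Pulling back along a cover, we may assume that $J$ is a set. Observe also that $F(Y^{\bS})\simeq(FY)^{\bS}$ for $Y$ over any set. This follows by induction from $Y^{\Sigma S}\simeq Y\times_{Y^S}Y$.

\emph{The case where $X$ is a set.} Choose a cover $Y_0\to Y$ by a set. As $f$ is logical, $\theta(q,Y_0)$ is an equivalence, and $(fq)_*fY_0\to(fq)_*FY$ is a cover by (AC). Hence $\theta(q,Y)$ is a cover.

More generally, for any $Y\to Y'$ over $X$, the map
\begin{equation}\label{eq:gap}
F(q_*Y)\to F(q_*Y')\times_{(fq)_*FY'}(fq)_*FY
\end{equation}
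is a cover. To see this, choose a cover $J'\to q_*Y'$ by a set. It is adjoint to a map $X'=X\times_JJ'\to Y'$. The pullback of \eqref{eq:gap} to $fJ'$ is $\theta(X'\to J',\,Y\times_{Y'}X')$, which is a cover.

Apply this to $\N\times q$ and $\delta_Y\colon\N\times Y\to Y^{\bS}$. Dependent products and $F$ commute with $(-)^{\bS}$, so \eqref{eq:gap} becomes the family of iterated diagonals of $\theta(q,Y)$. By (W), $\theta(q,Y)$ is an equivalence.

\emph{The general case.} Present $X$ as in (G3), and equip every object over $X$ with the restriction of $Y$. The maps $\theta$ are compatible with composition in $q$, and their source and target both turn pushouts over $X$ into pullbacks. By the first case, $\theta$ is an equivalence for $\coprod_nA_n\to J\times\N$. By the observation on spheres, base changed along $\coprod_nA_n\to\N\times\coprod_nA_n$, it is also one for $\coprod_nA_n\times S^{n-1}\to\coprod_nA_n$. Induction gives the claim for $\coprod_nX_n\to J\times\N$. Composing with the projection, the first case gives it for $\coprod_nX_n\to J$, and likewise for even or odd $n$. The telescope square finishes the proof.
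\end{proof}

We call $f$ \emph{cofinal} if for every set of $\E$ there is an $A\in\B$ such that this set merely embeds in $fA$. This condition refers only to $\tau_0\E$, but it bounds all maps of $\E$.

\begin{lemma}\label{lem:bound}
Let $\E$ be classical and $f$ cofinal. For every map $Y\to B$ in $\E$ there is an $A\in\B$ such that each fiber is merely covered by a subset of $fA$.
\end{lemma}

\begin{proof}
Form $\pi_0Y$ in $\E_{/B}$. By (AC) and (E3), each fiber of $Y$ is merely covered by the corresponding fiber of $\pi_0Y$. So we may assume that $Y\to B$ is faithful, and then that it is a faithful universe.

Let $B'\to B$ be the object of well-orders on the fibers. The topos $\tau_0(\E_{/B})$ satisfies internal choice, so $B'\to B$ is a cover by Zermelo's theorem. Since $B$ is a universe, paths in $B'$ are isomorphisms of well-ordered sets. These are unique, so $B'$ is a set. Then $Y\times_BB'$ is a set in which every fiber of $Y$ merely embeds, and it merely embeds in some $fA$.
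\end{proof}

\begin{proposition}\label{prop:surjective}
Let $\E$ be classical and $f$ logical and cofinal. For every $X\in\E$, the map $X\to1$ is a pullback of a map in the image of $F$.
\end{proposition}

\begin{proof}
We perform a small object argument inside $\E$. Choose $A$ for $\delta_X$ by Lemma \ref{lem:bound}.

\emph{Small objects.} Choose an uncountable regular cardinal $\lambda$ such that the $\lambda$-compact objects of $\G$ are closed under finite limits and include all subobjects of $Z$ and $A\times Z$, and such that the relatively $\lambda$-compact maps are classified by a universe $\U$ \cite[Proposition 5.4.7.4, Theorem 6.1.6.8]{Lur09}. Call its fibers \emph{small}. The following statements hold internally in $\G$.
\begin{enumerate}
\item[(a)] The subsets of $A$, the set $\N$ and the spheres $\bS_n$ are small. Small objects are closed under dependent sums, pushouts and $K\mapsto K^{\bS}$.
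\item[(b)] Every small object is merely covered by a small set.
\item[(c)] The telescope $K_\infty$ of an $\N$-indexed chain of small objects is small, and every map $\bS_n\to K_\infty$ merely factors through some $K_m$.
\end{enumerate}
It suffices to check them over the subobjects of $Z$, where small means $\lambda$-compact. Then (a) follows from the choice of $\lambda$. For (b), a $\lambda$-compact object is covered by fewer than $\lambda$ generators. For (c), finite limits commute with sequential colimits.

Each statement says that a map is a cover, and that map is built from $\U_*\to\U$, $A$ and $\bS\to\N$ by operations that logical functors preserve. By Proposition \ref{prop:logical}, (a)--(c) hold in $\E$ for the universe $F\U$ and the set $fA$.

\emph{Attaching cells.} Let $O$ be the object of pairs $(K,g)$ with $K$ small and $g\colon K\to X$. For such a pair, let
\[L=K^{\bS}\times_{X^{\bS}}(\N\times X)\]
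be its object of \emph{lifting problems}. A problem is \emph{solved} if it lies in the image of $\N\times K\to L$. This map is $\delta_K$ formed over $X$.

By (a) and (b), $K^{\bS}$ is merely covered by a small set $C'$. The fibers of $L$ over the points of $C'$ are fibers of $\delta_X$, so they are merely covered by subsets of $fA$. By (AC) we can merely choose these covers for all points of $C'$. Their sum is a small set $C$ covering $L$. Form the pushout over $X$
\[K'=K\sqcup_{C\times_{\N}\bS}C.\]
It is small, and every problem for $K$ becomes solved in $K'$. Let $O_1$ be the object of maps over $X$ between points of $O$ under which all problems become solved. We have shown that the source map $O_1\to O$ is a cover.

\emph{Iteration.} By (AC) and (E3), there merely is a cover $e\colon E\to O$ by a set. Two more uses of (AC) merely give maps $\rho\colon E\to O_1$ and $t\colon E\to E$ such that $\rho$ has source $e$ and target $et$. The set $E$ merely has a point, since $\emptyset$ is small. Iterating $t$ gives an $\N$-indexed chain of small objects over $X$ in which each step solves all problems of the preceding stage.

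By (c), its telescope $K_\infty$ is small, and every problem for $K_\infty$ merely comes from some $K_m$ and so is solved. By (W), $K_\infty\to X$ is an equivalence. Thus $X$ is merely small, and by (E5) it is a pullback of $F\U_*\to F\U$.
\end{proof}

\begin{theorem}\label{thm:recognition}
An elementary $(\infty,1)$-topos $\E$ is a homotopy filter quotient of $\G$ if and only if it is classical and there is a cofinal logical functor $\B\to\tau_0\E$.
\end{theorem}

\begin{proof}
Sufficiency follows from Propositions \ref{prop:logical} and \ref{prop:surjective} and Theorem \ref{thm:quotient}(3). Conversely, $\G_\Phi$ is classical and $P_\Phi$ is logical on sets. A set of $\G_\Phi$ is a fiber of $P_\Phi q$ for a faithful map $q\colon Y\to B$. Choose a cover $B'\to B$ by a set. Every fiber of $q$ merely embeds in the set $Y\times_BB'$, and $P_\Phi$ preserves this statement.
\end{proof}

\subsection{The Classification}

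\begin{theorem}\label{thm:classification}
Let $\Psi$ be a filter of subobjects of $1$ in $\B$, and let $\D=\G_\Psi$. Then $\Phi\mapsto\D_\Phi$ is a bijection between the equivalence classes of
\begin{enumerate}
\item $1$-connected homotopy filters on $\D$, and
\item classical elementary $(\infty,1)$-toposes $\E$ with an equivalence $\B_\Psi\simeq\tau_0\E$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assignment is well defined by Theorem \ref{thm:quotient}. Given $\E$ as in (2), the functor $f\colon\B\to\B_\Psi\simeq\tau_0\E$ is logical and essentially surjective, hence cofinal. Its logical extension $F$ sends every $U\in\Psi$ to $1$. So the functors $\G_{/U}\to\E$ induce a logical functor $\bar F\colon\D\to\E$, which restricts to the given equivalence on sets. By Proposition \ref{prop:surjective} and Theorem \ref{thm:quotient}(3), we have $\E\simeq\D_\Phi$ for $\Phi=\Map(1,\bar F(-))$.

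Every object of $\D$ comes from $\G$, so it is covered by a set. By Lemma \ref{lem:groupoid}, a $1$-truncated $X\in\D$ has the form $\bB H$, and $\bar FX\simeq\bB(\bar FH)$. The map $\Map(1,X)\to\Phi(X)$ compares the groupoids of $H$-torsors in two equivalent toposes. So it is an equivalence, and $\Phi$ is $1$-connected.

Finally, suppose that $\D_\Phi\simeq\D_{\Phi'}$ compatibly with the underlying toposes. By uniqueness in Theorem \ref{thm:lifting}, this equivalence commutes with the functors from $\G$. The functor $\G\to\D$ is a localization, being a filtered colimit of the localizations $-\times U$. So the equivalence commutes with the functors from $\D$. Taking spaces of points gives $\Phi\simeq\Phi'$.
\end{proof}

\begin{corollary}\label{cor:product}
Let $\Psi$ be a filter on an ordinary set $I$. Up to equivalence, $\prod_\Psi\s$ is the only classical elementary $(\infty,1)$-topos with underlying topos $\prod_\Psi\set$ in which every cover of $1$ has a section.
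\end{corollary}

\begin{proof}
Take $\B=\set^I$, so that $\D=\prod_\Psi\s$. It has the stated properties by Lemma \ref{lem:filtered}. Suppose that covers of $1$ split in $\D_\Phi$, with $\Phi$ being $1$-connected. A point of $\Phi(X)$ then lifts along a cover of $X$ by a set, so $\Map(1,X)\to\Phi(X)$ is surjective on components for every $X$. Applying this to the iterated path objects of $X$ shows that the map is an equivalence. Hence $\D_\Phi\simeq\D$.
\end{proof}

\subsection{Presentability}
We can now say precisely what prevents a classical topos from being Grothendieck.

\begin{theorem}\label{thm:presentable}
Let $\E$ be classical and suppose that $\B=\tau_0\E$ is a Grothendieck topos. The following are equivalent.
\begin{enumerate}
\item $\E$ is a Grothendieck $(\infty,1)$-topos.
\item $\E$ is locally small and has small coproducts.
\item $\E$ is equivalent to a slice of $\G$.
\end{enumerate}
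\end{theorem}

\begin{proof}
Only (2)$\Rightarrow$(3) needs proof. By Theorem \ref{thm:classification}, $\E\simeq\G_\Phi$ with $\Phi$ being $1$-connected. By (2) and Proposition \ref{prop:coproducts}, $\Phi$ has small values and preserves small limits. So $\El(\Phi)$ is locally small and complete, with limits computed in $\G$. Such a category has an initial object as soon as some object maps to every object \cite[Proposition 2.3.2]{NRS20}. We construct one.

Let $I$ be a cogenerator for the abelian groups in $\B$. Call a map \emph{basic} if it is a pullback of some $1\to K(I,k)$, and \emph{simple} if it is a small product of basic maps in a slice. By (AC), products in $\G$ preserve covers, so $K(I^J,k)\simeq K(I,k)^J$. Embed an abelian group $A$ in some $I^J$. Then $1\to A$ is simple, and so is $K(I^J/A,k-1)\to K(A,k)$ for $k\geq1$. By induction on $k$, every $1\to K(A,k)$ is a finite composite of simple maps.

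Define a tower in $\El(\Phi)$, starting from $X_0=1$. Let $(X_{n+1},x_{n+1})$ be the product over $(X_n,x_n)$ of all objects whose underlying map to $X_n$ is basic. Up to equivalence these form a small set. This product maps over $(X_n,x_n)$ to every object whose underlying map is simple. We claim that the limit of the tower maps to every $(Y,y)$.

The image of $y$ in the $1$-truncation of $Y$ comes from a global point. Replacing $Y$ by the fiber over this point, we may assume that $Y$ is simply connected. By (G1), $\G$ is locally of homotopy dimension $\leq0$, so $Y$ is the limit of its Postnikov tower. As $Y$ is simply connected, each step of that tower is a pullback of some $1\to K(A,k)$ \cite[Proposition 7.2.1.10, Lemma 7.2.1.13, Section 7.2.2]{Lur09}. Refining it, we write $(Y,y)$ as the limit of a tower $(Y_n,y_n)$ of simple maps with $Y_0=1$. Given $(X_n,x_n)\to(Y_n,y_n)$, the map $X_n\times_{Y_n}Y_{n+1}\to X_n$ is simple. So we obtain a compatible map $(X_{n+1},x_{n+1})\to(Y_{n+1},y_{n+1})$. Passing to the limit proves the claim, and $\Phi$ is principal.
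\end{proof}

We finish by showing that the last two theorems do not extend to arbitrary elementary $(\infty,1)$-toposes, even if $\G$ may be replaced by another Grothendieck $(\infty,1)$-topos.

\begin{proposition}\label{prop:sharp}
There is a locally small, complete and cocomplete elementary $(\infty,1)$-topos $\E$ with $\tau_n\E\simeq\tau_n\s$ for all $n$ that is not a homotopy filter quotient of any Grothendieck $(\infty,1)$-topos. In particular, it is not Grothendieck.
\end{proposition}

\begin{proof}
For a small ordinal $\alpha$, let $\X_\alpha$ be the category of spaces equipped with an $\alpha$-indexed family of parametrized spectra. This is a Grothendieck $(\infty,1)$-topos whose hypercompletion is the projection to $\s$ \cite{Hoy19}. For $\alpha<\beta$, extension by zero $\X_\alpha\to\X_\beta$ is fully faithful, and both left and right adjoint to restriction. So it preserves limits and colimits. As the inclusion of a left exact localization, it preserves dependent products. It also preserves $\Omega=\{0,1\}$. By Lemma \ref{lem:filtered}, $\E=\bigcup_\alpha\X_\alpha$ is an elementary $(\infty,1)$-topos with the stated truncated objects. It is locally small, complete and cocomplete, since every small diagram lies in some $\X_\alpha$.

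Suppose that $\E\simeq\sH_\Phi$ with $\sH$ Grothendieck. The $\infty$-connective maps of $\sH$ are those inverted by the accessible hypercompletion functor, so a small set of them generates them under colimits. Let $p\colon A\to B$ be the coproduct of this set. Call $X$ over $W$ \emph{$p$-null} if $X\times B\to X^A$ is an equivalence over $W\times B$. Then $X\to W$ is right orthogonal to the generators, hence to all $\infty$-connective maps. So a $p$-null object for which $\delta_X$ is a cover is final. By Lemma \ref{lem:filtered}, the same holds in $\E$ for $P_\Phi p$.

The map $P_\Phi p$ lies in some $\X_\alpha$. It is $\infty$-connective, so it is an equivalence on underlying spaces. Let $X\in\X_{\alpha+1}$ be the point, equipped with the sphere spectrum in position $\alpha$ and zero elsewhere. Maps into $X$ depend only on the underlying space and the spectrum in position $\alpha$. Every pullback of $P_\Phi p$ is an equivalence on both, so $X$ is $P_\Phi p$-null. Moreover $\delta_X$ is a cover, as covers are detected on underlying spaces. But $X$ is not final.
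\end{proof}

\section{Future Directions}\label{sec:future}

{\bf Other Underlying Toposes:}
Our classification needs a logical functor from a Grothendieck topos. It therefore says nothing about a classical $\E$ whose sets form, for instance, a countable model of set theory. One would like to replace $\G$ by a category of simplicial objects internal to $\tau_0\E$. We have not done this.

{\bf Weaker Axioms:}
The example in Proposition \ref{prop:sharp} violates (W). We do not know how far (AC) can be weakened in the equivalence of (1) and (2) in Theorem \ref{thm:presentable} when (W) is kept.

\end{document}
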